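# The number of extensions of a system of conservation laws: a classification in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jenssen and Kogan asked how many extensions (entropies that need not be convex) a hyperbolic system of conservation laws with a given eigenframe can have. They answered the question for three equations, and for frames that impose no algebraic constraint. We answer it for every smooth frame in every dimension $n$. On an open dense set, the extensions depend, modulo affine functions, on $k$ functions of one variable and $m$ constants, and $m\le \frac23(n-k)$. We determine exactly which cases occur and realize each by a strictly hyperbolic system. We also obtain the complete lists for rich frames and for fluxes with a prescribed eigenframe.

## 1. Introduction

### 1.1 The problem

All objects are $C^\infty$ and all statements are local. No summation convention is used.

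A function $\eta(u)$ is an *extension* of the system $u_t+f(u)_x=0$, $u\in\Omega\subset\mathbb R^n$, if $\nabla\eta\,Df$ is a gradient. Equivalently, $D^2\eta\,Df$ is symmetric. If $f$ is strictly hyperbolic with eigenframe $r_1,\dots,r_n$, this means
$$D^2\eta(r_i,r_j)=0\qquad(i\ne j).\tag{1}$$
Following Jenssen and Kogan [JK2], we study (1) for an arbitrary frame, and call its solutions the extensions of the frame. An extension is determined, up to an affine function, by the functions
$$b_i=D^2\eta(r_i,r_i).$$
These are the unknowns $\beta^i$ of the "$\beta$-system" of [JK2]. We call $\eta$ *strictly convex* if all $b_i>0$.

Let $V_u\subset\mathbb R^n$ be the space of values $b(u)$ of all germs of extensions at $u$. Call an index $i$

- *free* if the basis vector $e_i$ lies in $V_u$;
- *null* if $b_i=0$ on $V_u$;
- *coupled* otherwise.

Let $k$, $z$ and $n_c=n-k-z$ be the numbers of free, null and coupled indices, and put $m=\dim V_u-k$. We call $(k,m,z)$ the *type* at $u$. It is unchanged by rescaling the $r_i$.

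### 1.2 Previous results

The $\beta$-system has a differential part and an algebraic part.

- If the algebraic part is absent, the extensions depend on $n$ functions of one variable. This covers $n\le2$ and strictly hyperbolic systems with a full set of Riemann invariants (Conlon–Liu [CL], Tsarev [T], and [JK2, §3]).
- For $n=3$, Jenssen and Kogan [JK2, §§4–5] classified the solution sets by a case analysis. One of their cases uses the Cartan–Kähler theorem. Including the unconstrained case, their list is, in our notation,
$$(3,0,0),\ (2,0,1),\ (1,0,2),\ (0,0,3),\ (1,1,0),\ (0,1,1),\ (0,1,0),\ (0,2,0).$$
They write that a similar breakdown "does not seem feasible" for $n\ge4$, even for *rich* frames, that is, frames with $[r_i,r_j]\in\operatorname{span}(r_i,r_j)$.
- For general $n$, Sévennec [S] found the three-term relation (12) below. Recently Chen, Jüngel and Zhang [CJZ] studied (1) for cross-diffusion systems. For $n>2$ they prove that a convex solution is unique, up to a factor and affine functions, when the algebraic part has rank $n-1$. They also give a non-existence criterion and sufficient conditions for separable solutions.
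- The companion problem asks for all fluxes $f$ with a given eigenframe. It is solved in [JK1] for $n=3$ and for rich frames. The paper [BJK2] treats several classes of partial frames.

We know of no earlier classification for general frames with $n\ge4$, for either problem.

### 1.3 New results

**Theorem A (structure).** For every smooth frame on $\Omega\subset\mathbb R^n$ there is an open dense set of *regular* points with the following properties.

1. The type is locally constant there. The space $V_u$ is computed from the frame by linear algebra and at most $n$ rounds of differentiation.
2. Let $\bar u$ be regular, let $F$ be the set of free indices, and let $V'_{\bar u}=\{b\in V_{\bar u}:b_i=0\text{ for }i\in F\}$, a space of dimension $m$. For each $i\in F$, prescribe $b_i$ arbitrarily along the integral curve of $r_i$ through $\bar u$. Prescribe $(b_j(\bar u))_{j\notin F}$ arbitrarily in $V'_{\bar u}$. Then there is a germ of an extension with these data, unique up to an affine function.

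If the frame is analytic and $\Omega$ is connected, then all points outside a proper analytic subset are regular and have the same type.

Thus the general extension depends on exactly $k$ functions of one variable and $m$ constants, and exactly $z$ of the $b_i$ are forced to vanish.

**Theorem B (classification).** Let $n\ge3$. Let $k,m,z$ be nonnegative integers with $n_c=n-k-z\ge0$.

1. The triple $(k,m,z)$ is the type of some frame in $\mathbb R^n$ at a regular point if and only if
$$m=n_c=0\qquad\text{or}\qquad 1\le m\le \tfrac23\,n_c .$$
2. Every such type is realized by the eigenframe of a strictly hyperbolic system. If $z=0$, the system can be chosen to have a strictly convex extension.
3. The triple is the type of some rich frame at a regular point if and only if
$$m=n_c=0\qquad\text{or}\qquad 1\le m\le \tfrac13\,n_c .$$

For $n=3$, part 1 gives the eight types listed above. For $n=4$ it gives fourteen.

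**Corollary C.** At a regular point, the space of extension germs modulo affine functions is either infinite-dimensional or of dimension at most $\lfloor 2n/3\rfloor$. For $n\ge3$, every dimension from $0$ to $\lfloor 2n/3\rfloor$ is attained by a strictly hyperbolic system.

**Theorem D (fluxes).** Theorem A also holds for fluxes with a prescribed eigenframe, taken modulo additive constants, with the eigenvalues in place of the $b_i$. For $n\ge3$, the types occurring at regular points are exactly $(n,0,0)$ and $(k,m,0)$ with $1\le m\le\frac23(n-k)$.

We also obtain a finite test for the local existence of a strictly convex extension (end of §3). Example (c) in §5 is an explicit non-rich, strictly hyperbolic $3\times3$ system with only affine extensions. Such an example was sought in [JK2, §6.3.1].

The main point of the proof is that each round of compatibility conditions can be arranged so that every condition involves at most one unknown that was not already constrained. The bound on $m$ then follows from the fact that the original constraints have three terms. A two-thirds bound of a similar kind appears in the work of Dajczer, Florit and Tojeiro [DFT] on Dupin submanifolds.

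## 2. The linear system and its closure

### 2.1 A common form for both problems

Let $\ell^1,\dots,\ell^n$ be the dual coframe, and let $R_j,L_j\in\mathbb R^n$ be the component vectors of $r_j,\ell^j$. Write
$$r_p(R_j)=\sum_s\Gamma^s_{pj}R_s,\qquad [r_p,r_q]=\sum_s c^s_{pq}r_s,\qquad c^s_{pq}=\Gamma^s_{pq}-\Gamma^s_{qp}.$$
Let $S_1,\dots,S_n:\Omega\to\mathbb R^n$ be any pointwise basis. We study the equation
$$d\omega_b=0,\qquad \omega_b=\sum_j b_jS_j\,\ell^j ,\tag{2}$$
for a column vector $b=(b_1,\dots,b_n)$. By the Poincaré lemma:

- for $S_j=L_j$, equation (2) says that the symmetric matrix $\sum b_jL_jL_j^T$ is a Hessian, which is the extension problem;
- for $S_j=R_j$, it says that $\sum b_jR_jL_j^T$ is a Jacobian, which is the flux problem.

The space $V_u$ and the type are defined for (2) as before.

Write $r_p(S_j)=\sum_sG^s_{pj}S_s$. We have
$$d\omega_b(r_p,r_q)=r_p(b_qS_q)-r_q(b_pS_p)-\sum_sc^s_{pq}b_sS_s .$$
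Put $P_{pj}=c^j_{pj}-G^j_{pj}$ and $Q_{pj}=G^j_{jp}$. Then (2) is equivalent to
$$r_pb_j=P_{pj}b_j+Q_{pj}b_p\qquad(p\ne j),\tag{3}$$
$$c^s_{pq}b_s-G^s_{pq}b_q+G^s_{qp}b_p=0\qquad(p,q,s\text{ distinct}).\tag{4}$$
For extensions, $G^s_{pj}=-\Gamma^j_{ps}$. In that case $Q_{pj}=-\Gamma^p_{jj}$, and (4) reads
$$c^s_{pq}b_s+\Gamma^q_{ps}b_q-\Gamma^p_{qs}b_p=0.\tag{5}$$

### 2.2 Derived relations

A *relation* is a smooth row vector $a(u)$ that annihilates $V_u$ at each point of its domain. The coefficient rows of (4) are relations. We write $e_j^*$ for the standard rows. The *support* of a space of rows is the set of positions in which some member has a nonzero entry.

Let $W$ be a smooth vector bundle of relations over an open set. Assume that $W$ contains the rows of (4), and that the support $A$ of $W_u$ does not depend on $u$. Let $F$ be the complement of $A$. By (4),
$$c^s_{pq}=0\qquad\text{if } s\in F \text{ and } p,q\ne s.\tag{6}$$

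For $j\in A$, let $a^j$ be the orthogonal projection of $e_j^*$ onto $W$, divided by its $j$-th entry. That entry is nonzero because $j\in A$. Differentiate $a^jb=0$ along $r_j$ and use (3). Every solution then satisfies $r_jb_j=M_jb$, where
$$M_jb=-\sum_{l\in A\setminus\{j\}}\Big[(r_ja^j_l)\,b_l+a^j_l\,(P_{jl}b_l+Q_{jl}b_j)\Big].$$
The row $M_j$ is supported in $A$. For $j\in F$ put $M_j=0$.

Define matrices $\theta_p$ and operators $\mathcal D_p=r_p-\theta_p$ by
$$(\theta_pb)_j=P_{pj}b_j+Q_{pj}b_p\quad(j\ne p),\qquad(\theta_pb)_p=M_pb .$$
Then $\mathcal Db=\sum_p(\mathcal D_pb)\,\ell^p$ is a connection on the trivial bundle with fibre $\mathbb R^n$. Every solution of (2) satisfies
$$\mathcal D_pb=h_pe_p\quad\text{for some functions }h_p,\qquad h_p=0\text{ for }p\in A.\tag{7}$$
The curvature 2-form $K$ of $\mathcal D$ has components
$$K_{pq}=[\mathcal D_p,\mathcal D_q]-\sum_sc^s_{pq}\mathcal D_s
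=r_q\theta_p-r_p\theta_q+[\theta_p,\theta_q]+\sum_sc^s_{pq}\theta_s .\tag{8}$$

The *derived rows of $W$ in direction $p$* are
$$r_pa+a\theta_p\quad(a\text{ a section of }W),\qquad\qquad e_j^*K_{pj}\quad(j\in A,\ j\ne p).\tag{9}$$
We call $W$ *closed* if all derived rows are sections of $W$. Only some components of the curvature appear in (9). Lemma 3 will show that the others impose no further conditions.

**Lemma 1.** Each derived row in direction $p$ is a relation, and is supported in $A\cup\{p\}$.

*Proof.* Let $b$ be a solution and $a$ a section of $W$. By (7), $a\,\mathcal D_pb=0$. Hence $0=r_p(ab)=(r_pa+a\theta_p)b$.

For $j\in A$ and $p\ne j$, (7) gives
$$K_{pj}b=-\mathcal D_j(h_pe_p)-\sum_sc^s_{pj}h_se_s .$$
Since $h_j=0$, the $j$-th entry is $h_pM_je_p$. It vanishes, because $h_p=0$ if $p\in A$, and $M_je_p=0$ if $p\in F$. So all derived rows are relations.

Put $A'=A\cup\{p\}$. Row $l$ of $\theta_s$ is supported in $A\cup\{l,s\}$. Therefore, for $s\in A'$, right multiplication by $\theta_s$ preserves the space of rows supported in $A'$. By (6), $c^s_{pj}=0$ for $s\notin A'$ and $j\in A$. The claim on supports now follows from (8) and (9). ∎

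### 2.3 Regular points

Let $W^0_u$ be the span of the rows of (4). Its rank and support are lower semicontinuous and take finitely many values. So they are locally constant on an open dense set.

On that set, let $W^1$ be spanned by $W^0$ and its derived rows. In (9) it suffices to let $a$ run over a local basis, so $W^1$ is locally spanned by finitely many smooth rows. Restrict to the open dense set where its rank and support are locally constant, and repeat. The rank can increase at most $n$ times. Thus $W:=W^n$ is closed on an open dense set.

Finally, restrict to the open dense subset where the upper semicontinuous set $\{j:e_j^*\in W_u\}$ is locally constant. The points of this subset are the *regular* points.

If the frame is analytic and $\Omega$ is connected, all these steps can be carried out over the field of quotients of analytic functions on $\Omega$. It then suffices to remove the zeros of finitely many nonzero analytic functions, coming from minors, entries and denominators. On the remaining set, all ranks and index sets are constant.

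Let $A^\nu$ be the support of $W^\nu$, and let $A$ be that of $W$.

**Lemma 2.** At a regular point $u$, every $p\in A$ satisfies
$$e_p^*\in W_u+\operatorname{span}\{e_j^*:j\in A^0\}.$$

*Proof.* Let $p\in A^{\nu+1}\setminus A^\nu$. Some derived row of $W^\nu$ has a nonzero $p$-th entry at $u$. By Lemma 1, its direction is $p$, and all its other nonzero entries lie in $A^\nu$. Hence $e_p^*\in W_u+\operatorname{span}\{e_j^*:j\in A^\nu\}$. Induction on $\nu$ completes the proof. ∎

## 3. Integration: proof of Theorem A

Work near a regular point $\bar u$, with $F$ and $\mathcal D$ built from the closed bundle $W$. Let $E$ be the bundle of columns annihilated by $W$. It splits as
$$E=\mathbb R^F\oplus E',\qquad E'\subset\mathbb R^A .$$
For sections $a$ of $W$ and $b$ of $E$, closedness gives
$$a\,\mathcal D_pb=r_p(ab)-(r_pa+a\theta_p)b=0 .$$
So $\mathcal D$ restricts to a connection on $E$. Every section $b$ of $E$ satisfies (4), and therefore
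$$d\omega_b=\sum_jS_j\,(\mathcal Db)_j\wedge\ell^j .\tag{10}$$

**Lemma 3.** Let $b^0\in E_u$. Then $(Kb^0)_j\wedge\ell^j=0$ for every $j$, and $(Kb^0)_j=0$ for $j\in A$.

*Proof.* Since $\mathcal D$ is a connection on $E$, there is a section $b$ of $E$ with $b(u)=b^0$ and $\mathcal Db(u)=0$. At $u$ we have $d(\mathcal Db)=Kb^0$. Applying $d$ to (10) and evaluating at $u$ gives
$$0=\sum_jS_j\,(Kb^0)_j\wedge\ell^j .$$
The $S_j$ are independent, so the first claim follows. It says that $(K_{pq}b^0)_j=0$ for $p,q\neq j$. For $j\in A$, the remaining components $(K_{pj}b^0)_j$ vanish because $W$ is closed. ∎

We next need the linear case of a theorem of Darboux ([D]; see also [BJK1]). We include a proof that gives $C^\infty$ solutions.

**Lemma 4.** Let $X_\alpha=\partial_\alpha-B_\alpha(x)$, $1\le\alpha\le n$, act on vector functions $v=(v_\gamma)$ on a closed box centred at $0\in\mathbb R^n$, where the $B_\alpha$ are smooth matrices. Let sets $I_\gamma\subset\{1,\dots,n\}$ be given. For all $\gamma$ and all distinct $\alpha,\beta\in I_\gamma$, assume:

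(i) $(B_\alpha)_{\gamma\delta}=0$ whenever $\beta\notin I_\delta$;

(ii) $([X_\alpha,X_\beta]v)_\gamma=0$ for every $v$.

Prescribe smooth values $\phi_\gamma$ for $v_\gamma$ on $\{x^\alpha=0\text{ for all }\alpha\in I_\gamma\}$. Then the system
$$(X_\alpha v)_\gamma=0\qquad(\alpha\in I_\gamma)$$
has a unique smooth solution with these values. Uniqueness holds without (i) and (ii).

*Proof.* Let $x[\gamma,\alpha,t]$ be obtained from $x$ by replacing $x^\alpha$ by $t$, and $x^\beta$ by $0$ for all $\beta\in I_\gamma$ with $\beta>\alpha$. Any solution satisfies $v=\phi+Tv$, where
$$(Tv)_\gamma(x)=\sum_{\alpha\in I_\gamma}\int_0^{x^\alpha}(B_\alpha v)_\gamma\big(x[\gamma,\alpha,t]\big)\,dt .$$
Put $|v|_s=\max_{|\iota|\le s}\sup_x e^{-\kappa\sum|x^\alpha|}|\partial^\iota v(x)|$ and $|v|_{-1}=0$. Then
$$|Tv|_s\le C_s\big(\kappa^{-1}|v|_s+|v|_{s-1}\big),$$
with $C_s$ independent of $\kappa$. Indeed, a derivative in $x^\alpha$ removes the $\alpha$-th integral, and otherwise that integral gains a factor $\kappa^{-1}$.

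So for each $N$, the map $T$ is a contraction on $C^N$ in the norm $\sum_{s\le N}\epsilon^s|v|_s$, provided $\epsilon$ and $\kappa^{-1}$ are small. Hence $v=\phi+Tv$ has a unique continuous solution, and it is smooth. This proves uniqueness.

It remains to show that $w_{\alpha\gamma}:=(X_\alpha v)_\gamma$ vanishes for $\alpha\in I_\gamma$. By the integral equation, $w_{\alpha\gamma}$ vanishes on
$$\{x^\beta=0\text{ for all }\beta\in I_\gamma\text{ with }\beta>\alpha\}.$$
We use downward induction on $\alpha$. Let $\alpha<\beta$ lie in $I_\gamma$. By (i) and the induction hypothesis, $(X_\alpha X_\beta v)_\gamma=0$. By (ii), $(X_\beta X_\alpha v)_\gamma=0$. By (i) again, this reads
$$\partial_\beta w_{\alpha\gamma}=\sum_{\delta:\ \alpha\in I_\delta}(B_\beta)_{\gamma\delta}\,w_{\alpha\delta}.$$
For fixed $\alpha$, this is a system of the same form, with index sets $\{\beta\in I_\gamma:\beta>\alpha\}$ and zero data. By uniqueness, $w_{\alpha\gamma}=0$. ∎

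**Proof of Theorem A.** We give the proof for the general equation (2).

*Coordinates.* By (6), $\ker\ell^i$ is involutive for $i\in F$. So there is a function $x^i$, vanishing at $\bar u$, such that $dx^i$ is a nonzero multiple of $\ell^i$. For $j\in A$, let $x^j$ be the coordinate $t^j$ of the chart
$$t\mapsto\exp(t^1r_1)\cdots\exp(t^nr_n)\,\bar u .$$
Then $x^1,\dots,x^n$ are coordinates near $\bar u$, and the $x^i$-axis is the integral curve of $r_i$ through $\bar u$.

By (7) and (10), the solutions of (2) are exactly the sections $b$ of $E$ satisfying
$$(\mathcal Db)_j=0\quad(j\in A),\qquad(\mathcal Db)_i\wedge dx^i=0\quad(i\in F).\tag{11}$$

*Reduction to Lemma 4.* Trivialize $E$ by the vectors $e_i$, $i\in F$, together with a frame of $E'$. Let $X_\alpha=\mathcal D_{\partial/\partial x^\alpha}$. Then (11) has the form treated in Lemma 4. The index set of the component $b_i$, $i\in F$, omits only $i$. The index set of each $E'$-component is all of $\{1,\dots,n\}$.

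For $i\in F$ and $\alpha\ne i$, the vector $\partial/\partial x^\alpha$ lies in $\ker\ell^i$. So hypothesis (ii) follows from Lemma 3.

For $i\in F$ and $p\ne i$, the definition of $\theta_p$ gives $\mathcal D_pe_i=-P_{pi}e_i$. Hence $X_\alpha e_i$ is a multiple of $e_i$ whenever $\alpha\ne i$. This is hypothesis (i).

*Conclusion.* By Lemma 4, solution germs correspond bijectively to the following data: the functions $b_i$ on the $x^i$-axes for $i\in F$, and a vector in $E'_{\bar u}$. In particular,
$$V_{\bar u}=E_{\bar u}=\ker W_{\bar u}.$$
The same holds at all nearby points. So $F$ is the set of free indices, $V'=E'$, and the null indices are those with $e_j^*\in W$. The remaining assertions follow from §2.3. ∎

**Convexity test.** By Stiemke's theorem of the alternative, a subspace of $\mathbb R^n$ contains a strictly positive vector if and only if its annihilator contains no nonzero nonnegative row. Hence *a frame has a strictly convex extension near a regular point $u$ if and only if $W_u$ contains no nonzero row with all entries $\ge0$.*

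## 4. The inequalities

We prove that the conditions in Theorems B and D are necessary. Fix a regular point $u$. Let $\xi_j$ be the restriction of $e_j^*$ to the $m$-dimensional space $E'_u$. Then $\xi_j\ne0$ exactly when $j$ is coupled. In particular, $m=0$ if and only if $n_c=0$.

Let $C$ be the set of coupled indices that lie in $A^0$. By Lemma 2, the forms $\xi_j$ with $j\in C$ span the dual of $E'_u$.

**General frames.** Each $j\in C$ occurs with a nonzero coefficient in one of the equations (4). Restrict that equation to $E'_u$ and drop its zero terms. We obtain a set $T_j$ with
$$j\in T_j\subset C,\qquad |T_j|\le3,$$
and a linear dependence among the $\xi_l$, $l\in T_j$, in which every coefficient is nonzero.

Build up $C$ by adding the sets $T_j$ one at a time. Suppose a set contributes $t\in\{1,2,3\}$ new indices. By its linear dependence, the dimension of the span of the corresponding forms grows by at most $t-1\le\frac23t$. Summing gives
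$$m\le\tfrac23|C|\le\tfrac23n_c .$$
This argument applies to every equation of the form (2).

**Extensions of rich frames.** Here $c^s_{pq}=0$ for distinct indices, so (5) becomes
$$\Gamma^j_{pq}b_j=\Gamma^p_{qj}b_p=\Gamma^q_{jp}b_q\qquad(j,p,q\text{ distinct}).\tag{5'}$$
If $j\in C$, then $\Gamma^j_{pq}\xi_j\ne0$ for some $p,q$ with $j,p,q$ distinct. By (5′), $\xi_p$ and $\xi_q$ are nonzero multiples of $\xi_j$.

Choose a basis of the dual of $E'_u$ among the $\xi_j$, $j\in C$. Each of the $m$ lines spanned by its members contains $\xi_l$ for at least three coupled indices $l$. Hence $3m\le n_c$. ∎

## 5. Realization by strictly hyperbolic systems

Every flux in this section is a germ at $0$ with
$$f(0)=0,\qquad Df(0)=\operatorname{diag}(\mu_1,\dots,\mu_n),\qquad \mu_i\text{ distinct}.$$
We write $\lambda_i$ for the eigenvalues of $Df$, and normalize the $i$-th component of $r_i$ to be $1$. Thus $r_i(0)=e_i$.

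In each example we compute the type at *every* point near $0$. Since regular points are dense, that type occurs at regular points. We repeatedly use the following fact: if finitely many relations have rank $\rho$ at $0$, then $\dim V_u\le n-\rho$ near $0$.

### 5.1 Tools

Put $f^i_{jl}=\ell^i\big(D^2f(r_j,r_l)\big)$. Differentiating $Df\,R_l=\lambda_lR_l$ along $r_j$ gives
$$f^i_{jl}=(\lambda_l-\lambda_i)\Gamma^i_{jl}\qquad(i\ne l).$$
Substitute this into (5) with $(p,q,s)=(i,j,l)$, and multiply by $(\lambda_j-\lambda_l)(\lambda_i-\lambda_l)$. The result is Sévennec's relation
$$\tau_{ijl}\,b:=(\lambda_j-\lambda_l)f^i_{jl}\,b_i+(\lambda_l-\lambda_i)f^j_{li}\,b_j+(\lambda_i-\lambda_j)f^l_{ij}\,b_l=0 .\tag{12}$$
Below, $\sum_{\rm cyc}$ runs over the cyclic permutations $(i,j,l)$ of $(1,2,3)$.

**Lemma 5.** Suppose that $\partial_j\partial_lf_0^i(0)\ne0$ whenever $\{i,j,l\}=\{1,2,3\}$, and let $1\le p<q\le3$. To each flux $f=f_0+g$ with $g=O(|u|^4)$ one can attach a relation $\sigma^f_{pq}$ near $0$, in such a way that
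$$\sigma^f_{pq}(0)=\sigma^{f_0}_{pq}(0)+\sum_{\rm cyc}(\mu_j-\mu_l)\,\partial_p\partial_q\partial_j\partial_lg^i(0)\,e_i^* .$$

*Proof.* Put $\tau=\tau_{123}$. Its first three entries are nonzero near $0$. Let $b$ be a solution and let $j\le3$.

Every first derivative $r_sb_j$ is a linear form in $b$. For $s\ne j$ this is (3). For $s=j$ it follows from $r_j(\tau b)=0$.

The derivative $r_pr_qb_j$ is also a linear form in $b$. If $j\ne q$, differentiate (3). If $j=q$, first write $r_pr_q=r_qr_p+\sum_sc^s_{pq}r_s$.

Therefore
$$0=r_pr_q(\tau b)=(r_pr_q\tau+\Psi)\,b,$$
where $\Psi$ is a fixed rational expression in $\Gamma$, $\tau$ and their first derivatives along the frame. Its denominators are products of the three nonzero entries of $\tau$. Put $\sigma^f_{pq}=r_pr_q\tau+\Psi$.

The eigenvalues, frames and coframes of $f$ and $f_0$ differ by $O(|u|^3)$. So their coefficients $\Gamma$ differ by $O(|u|^2)$, and
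$$\tau^f-\tau^{f_0}=\sum_{\rm cyc}(\mu_j-\mu_l)\,\partial_j\partial_lg^i\,e_i^*+O(|u|^3)=O(|u|^2).$$
Thus $\Psi(0)$ is the same for both fluxes, and $r_pr_q\tau(0)$ changes by the stated amount. ∎

**A quadratic extension.** Let $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\Lambda=\operatorname{diag}(\nu_1,\nu_2)$. Suppose a system contains the equations
$$s_t+\varphi_x=0,\qquad y_t+\big((\Lambda+\varphi J)v\big)_x=0,\qquad v=(I+sJ)^{-1}y,\tag{13}$$
where $s\in\mathbb R$, $y\in\mathbb R^2$, and $\varphi$ is any function of the state. Then $\eta_*=\frac12\,y\cdot v$ is an extension. Indeed, $d\eta_*=v\cdot dy-\frac12(v\cdot Jv)\,ds$, and
$$v\cdot d\big((\Lambda+\varphi J)v\big)-\tfrac12(v\cdot Jv)\,d\varphi=d\big(\tfrac12\,v\cdot(\Lambda+\varphi J)v\big).$$
Its Hessian is
$$(dy-Jv\,ds)^T(I+sJ)^{-1}(dy-Jv\,ds),$$
which is positive semidefinite of rank two near $0$. Hence the vector $b^*$ of $\eta_*$ has positive entries in the two positions belonging to $y$, and zero entries elsewhere.

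**Descent.** Consider a frame in the variables $(U,y)$, $U\in\mathbb R^N$. Suppose that $\ell^1,\dots,\ell^N$ are the pullbacks of a coframe in $U$. Then the extensions with $b_j=0$ for all $j>N$ are exactly the functions $\eta_0(U)+c\cdot y$, where $c$ is constant and $\eta_0$ is an extension of the frame in $U$. Indeed, the Hessian $\sum_{i\le N}b_i(\ell^i)^2$ annihilates the $y$-directions, so $\eta_y$ is constant.

### 5.2 Five examples

**(a) Type $(0,2,0)$, any $n\ge3$.** Take the gradient system (in the sense of Godunov [G]) with flux $f_0=\nabla\Phi$, where
$$\Phi=\tfrac12\sum_i\mu_iu_i^2+\sum_{i<j<l}u_iu_ju_l .$$
At $0$, the relations (12) say that the points $(\mu_i,b_i)$ are collinear. So their kernel is spanned by $\mathbf 1=(1,\dots,1)$ and $\mu=(\mu_1,\dots,\mu_n)$. These two vectors are the values $b(0)$ of the extensions $\frac12|u|^2$ and $\Phi$.

Hence $\dim V_u=2$ near $0$. No index is free, by (12). No index is null, because $\frac12|u|^2$ is strictly convex. Note that each $\sigma^{f_0}_{pq}(0)$ annihilates $\mathbf 1$ and $\mu$.

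**(b) Type $(0,1,0)$, any $n\ge3$.** Put
$$\chi=u_1u_2^2u_3^2,\qquad \eta=\tfrac12|u|^2+\chi,\qquad f=(\nabla\Phi)\circ\nabla\eta .$$
The matrix $D^2\eta\,Df=D^2\eta\,D^2\Phi\,D^2\eta$ is symmetric, so $\eta$ is a strictly convex extension near $0$. We have $f=f_0+g$ with $g^i=\mu_i\partial_i\chi+O(|u|^5)$. By Lemma 5,
$$\sigma^f_{23}(0)\,\mu=4\sum_{\rm cyc}\mu_i^2(\mu_j-\mu_l)\ne0,$$
since the sum is a Vandermonde determinant up to sign. The relations (12) at $0$ are the same as in (a). So $\dim V_u=1$ near $0$, and $V_u$ is spanned by a positive vector.

**(c) Type $(0,0,3)$, $n=3$.** Put
$$f^i=\mu_iu_i+u_ju_l+u_j^2u_l^2,\qquad\{i,j,l\}=\{1,2,3\}.$$
This is $f_0+g$ with $g^i=u_j^2u_l^2$. The kernel of $\tau_{123}(0)$ is $\operatorname{span}(\mathbf 1,\mu)$. By Lemma 5, on this kernel
$$\sigma^f_{jl}(0)\,b=\pm4(\mu_j-\mu_l)\,b_i .$$
So the relations have rank three at $0$, and $V_u=0$ near $0$.

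**(d) Type $(1,0,2)$, $n=3$.** In the variables $(s,y)\in\mathbb R\times\mathbb R^2$, put
$$f=(0,\,B(s)y),\qquad B(s)=\begin{pmatrix}1&s\\ s^2&-1\end{pmatrix}.$$
Let $\eta$ be an extension, with $\nabla q=\nabla\eta\,Df$. In the coordinates $(s,w)$, where $w=B(s)y$, this says $dq=\eta_y\cdot dw$. So $q=q(w)$ and $\eta_y=\nabla q(w)$.

It follows that $\eta_{yy}=D^2q(w)\,B(s)$. Symmetry of this matrix means
$$q_{11}(w)\,s-2q_{12}(w)-q_{22}(w)\,s^2=0 .$$
Since $s$ varies independently of $w$, we get $D^2q=0$. So the extensions are exactly the functions $h(s)+c\cdot y$ with $h$ arbitrary. As $\ell^1=ds$, we have $V_u=\mathbb Re_1$.

**(e) Type $(0,1,1)$, $n=3$.** Take the system (13) with
$$\Lambda=\operatorname{diag}(1,-1),\qquad\varphi=y_1y_2+\epsilon\,y_1^2y_2^2,\qquad\epsilon\in\{0,1\}.$$
Up to terms of third order, the flux is $(y_1y_2,\ y_1-sy_2,\ -y_2+sy_1)$. So all three entries of $\tau_{123}(0)$ are nonzero.

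The two fluxes differ by $(y_1^2y_2^2,0,0)+O(|u|^5)$. By Lemma 5, their rows $\sigma_{23}(0)$ differ by $8e_1^*$, which is not a multiple of $\tau_{123}(0)$. So for at least one value of $\epsilon$, the rows $\sigma_{23}(0)$ and $\tau_{123}(0)$ are independent. For that value, $V_u=\mathbb Rb^*(u)$ near $0$, where $b_1^*=0$ and $b_2^*,b_3^*>0$.

### 5.3 Three operations

**(O1) Products add types.** Take the product of two systems. If necessary, first add a multiple of the identity to one flux, so that the spectra are disjoint. By (1), the mixed second derivatives of an extension vanish. Hence $V$ is the direct sum of the two spaces. Note that a scalar law has type $(1,0,0)$.

For the next two operations, let $U_t+\hat f(U)_x=0$ be a system of $N$ equations of type $(k,m,z)$, with value spaces $\hat V_U$. We add equations for new variables $y$ and leave those for $U$ unchanged. Then $\ell^1,\dots,\ell^N$ are pulled back from $U$-space, and the new eigenvectors span the $y$-directions.

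**(O2) For $N\ge1$, adding two equations gives type $(k,m+1,z)$.** Add the $y$-equations of (13) with $s=U_1$ and $\varphi=\hat f^1(U)$. Choose $\nu_1\ne\nu_2$ different from all $\mu_i$. Put $p=N+1$ and $q=N+2$. The flux of $y$ is
$$\Lambda y+U_1(\mu_1I-\Lambda)Jy+O(|u|^3).$$
So $f^p_{1q}$ and $f^q_{1p}$ are nonzero near $0$, while $f^1_{pq}\equiv0$.

By (12), every extension $\eta$ has $(b_p,b_q)=h\,(b_p^*,b_q^*)$ for some function $h$. This means
$$\eta_{yy}=h\,(I+U_1J)^{-1}.$$
The matrix $(I+U_1J)^{-1}$ is independent of $y$, and its two rows are linearly independent. Symmetry of the third $y$-derivatives of $\eta$ therefore gives $h_y=0$.

For $i\le N$ we have $\Gamma^i_{pp}=0$, because $r_p$ always lies in the $y$-plane. By (3), both $b_p$ and $b_p^*$ satisfy $r_ib_p=P_{ip}b_p$. So $r_ih=0$, and $h$ is constant.

Descent applied to $\eta-h\eta_*$ now gives $V=\hat V\oplus\mathbb Rb^*$. The two new indices are coupled, and $m$ increases by one.

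**(O3) For $N\ge2$, adding one equation gives type $(k,m,z+1)$.** Add
$$y_t+(\nu y+U_1U_2)_x=0,$$
with $\nu$ different from all $\mu_i$, and put $p=N+1$. Then $f^1_{2p}\equiv f^2_{1p}\equiv0$ and $f^p_{12}(0)=1$. By (12), $b_p=0$. Descent gives $V=\hat V\oplus0$.

Operations (O1) and (O2) preserve the existence of a strictly convex extension.

### 5.4 Proof of Theorem B, parts 1 and 2

Necessity was proved in §4. Let $n\ge3$, and let $(k,m,z)$ satisfy the condition in part 1. Then $n_c\ne1$.

*Case $n_c=0$.* Choose a starting system as follows:

- if $k\ge2$, a product of $k$ scalar laws;
- if $k=1$, so that $z\ge2$, example (d);
- if $k=0$, so that $z\ge3$, example (c).

Then apply (O3) until there are $n$ equations.

*Case $n_c=2$.* Here $m=1$. If $k\ge1$, apply (O2) to a product of $k$ scalar laws. If $k=0$, then $z\ge1$, and we start from (e). In both cases, finish with (O3).

*Case $n_c\ge3$.* First build a system of $n_c$ equations of type $(0,m,0)$:

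- If $m=1$, use (b).
- If $m=2t$, then $n_c\ge3t$. Take a product of $t$ systems (a), each of size at least $3$, with total size $n_c$.
- If $m=2t+1$ with $t\ge1$, then $n_c\ge3t+2$. Take such a product with total size $n_c-2$, and apply (O2).

Now take the product with $k$ scalar laws, and apply (O3) $z$ times.

When $z=0$, only scalar laws, (a), (b), (O1) and (O2) are used. So the resulting system has a strictly convex extension. ∎

Corollary C follows from Theorem A, §4, and the types $(0,0,n)$ and $(0,m,0)$.

## 6. Rich frames and fluxes

### Proof of Theorem B, part 3

Necessity was proved in §4. For sufficiency we use coordinate frames $r_i=\partial/\partial w_i$ of local diffeomorphisms $w\mapsto u(w)$ near $w=0$. These frames are rich, and
$$\partial_i\partial_ju=\sum_l\Gamma^l_{ij}\,\partial_lu .$$
Products of coordinate frames are coordinate frames, and their types add.

*Type $(0,1,0)$, any $n\ge3$.* Let $H=I-\frac2n\mathbf 1\mathbf 1^T$, an orthogonal matrix, and put $u_a=\exp((Hw)_a)$. The function $-\sum_a\log u_a$ has Hessian
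$$\sum_a (du_a/u_a)^2=\sum_idw_i^2 .$$
So it is an extension with $b=\mathbf 1$. For distinct $i,j,l$,
$$\Gamma^l_{ij}=\sum_aH_{ai}H_{aj}H_{al}=\frac4{n^2}.$$
By (5′), $V_u=\mathbb R\mathbf 1$.

*Types $(1,0,2)$ and $(0,0,3)$.* Put
$$u=\big(w_1+\tfrac\epsilon2w_2^2,\ \ w_2+w_1w_3,\ \ w_3+w_1w_2\big).$$
Then $\Gamma^1_{23}\equiv0$ and $\Gamma^2_{13}(0)=\Gamma^3_{12}(0)=1$. By (5′), $b_2=b_3=0$.

- If $\epsilon=0$, then $u_1^2/2$ is an extension, so $V_u=\mathbb Re_1$.
- If $\epsilon=1$, then $\Gamma^1_{22}(0)=1$. Equation (3) for $r_1b_2$ gives $\Gamma^1_{22}b_1=0$, so $V_u=0$.

*Adding a null index.* Given a coordinate frame in dimension $N\ge2$, put $u_{N+1}=w_{N+1}+w_1w_2$. Then $\Gamma^{N+1}_{12}(0)=1$ and $\Gamma^1_{2,N+1}\equiv0$. By (5′), $b_{N+1}=0$. By descent, the type changes from $(k,m,z)$ to $(k,m,z+1)$.

*Assembly.* If $m\ge1$, take $m$ frames of type $(0,1,0)$ whose dimensions are at least $3$ and sum to $n_c$. Form their product with $k$ one-dimensional frames. If $m=0$, start from the standard frame of $\mathbb R^k$ when $k\ge2$, from type $(1,0,2)$ when $k=1$, and from type $(0,0,3)$ when $k=0$. In all cases, add null indices until the dimension is $n$. ∎

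### Proof of Theorem D

Sections 2 and 3, and the bound $m\le\frac23n_c$, apply with $S_j=R_j$. The flux $f(u)=u$ shows that $\mathbf 1\in V_u$, so $z=0$. This proves the structure statement and the necessity of the list.

For sufficiency, let $(k,m,0)$ be in the list. By Theorem B, there is a frame with this extension type and with a strictly convex extension $\eta$. Let $b^\eta$ be the positive vector of $\eta$.

Transport the frame by the local diffeomorphism $v=\nabla\eta(u)$, the classical entropy variables. In the coordinates $v$, the components of $r_j$ are $D^2\eta\,R_j=b_j^\eta L_j$. So the flux problem for the transported frame is
$$d\Big(\sum_j\lambda_j\,b^\eta_j\,L_j\,\ell^j\Big)=0 .$$
Thus $(\lambda_j)$ solves it if and only if $(\lambda_jb_j^\eta)$ solves the extension problem for the original frame. The two problems therefore have the same type. ∎

## References

[BJK1] M. Benfield, H. K. Jenssen, I. A. Kogan, *On two theorems of Darboux*, arXiv:1709.07473.

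[BJK2] M. Benfield, H. K. Jenssen, I. A. Kogan, *Jacobians with prescribed eigenvectors*, arXiv:1709.07482.

[CJZ] X. Chen, A. Jüngel, M. Zhang, *Construction of entropies for cross-diffusion systems*, arXiv:2611.06578.

[CL] J. G. Conlon, T.-P. Liu, *Admissibility criteria for hyperbolic conservation laws*, Indiana Univ. Math. J. 30 (1981).

[D] G. Darboux, *Leçons sur les systèmes orthogonaux et les coordonnées curvilignes*, Gauthier-Villars, Livre III, Chapitre I.

[DFT] M. Dajczer, L. A. Florit, R. Tojeiro, *Reducibility of Dupin submanifolds*, arXiv:math/0403418.

[G] S. K. Godunov, *An interesting class of quasilinear systems*, Dokl. Akad. Nauk SSSR 139 (1961).

[JK1] H. K. Jenssen, I. A. Kogan, *Systems of hyperbolic conservation laws with prescribed eigencurves*, arXiv:0905.1303.

[JK2] H. K. Jenssen, I. A. Kogan, *Extensions for systems of conservation laws*, arXiv:1103.5250.

[S] B. Sévennec, *Géométrie des systèmes hyperboliques de lois de conservation*, Mém. Soc. Math. France 56 (1994).

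[T] S. P. Tsarev, *The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method*, Math. USSR-Izv. 37 (1991).
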